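\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IU}{\mathbb{U}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\WP}{\operatorname{WP}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\person}[1]{\textsc{#1}}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{scholium}[theorem]{Scholium}{\bfseries}{\itshape}
\spnewtheorem{myquestion}{Question}{\bfseries}{\itshape}

\begin{document}
\title{Real Higman Embeddings:\\ Semi-Decidability, NP, and Decidability\\
in terms of Semi-Algebraically Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
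\titlerunning{Real Higman Embeddings}
\institute{}
\maketitle

\begin{abstract}
For finitely generated groups, the main notions of Turing computability
have algebraic descriptions by embeddings into finitely presented groups.
We establish such descriptions for the Blum-Shub-Smale (BSS) model.
Finite presentations are replaced by semi-algebraic ones: the relators have
bounded length, and both generators and relators form semi-algebraic sets.

A real group has semi-decidable word problem if and only if it embeds
effectively into a semi-algebraically presented group. For semi-algebraic
sets of generators, the word problem is in $\NP_\IR$ if and only if the
larger group can be chosen with polynomial Dehn function. And the word
problem is decidable if and only if the larger group can be chosen simple.
The first two theorems also hold over the complex numbers.

This answers all five questions posed by Meer and Ziegler in 2006.
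In particular, one fixed group has an $\NP_\IR$-complete word problem.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
In 1961, \person{Higman} showed that a finitely generated group has
semi-decidable word problem exactly if it is a subgroup of a finitely
presented group \cite{Higman}. \person{Birget}, \person{Ol'shanskii},
\person{Rips}, and \person{Sapir} proved that the word problem is in $\NP$
exactly if this larger group can be chosen with polynomial Dehn function
\cite{BORS}. The conjecture of \person{Boone} and \person{Higman} \cite{BH},
that decidability corresponds to the larger group being simple, was settled
in 2026 \cite{OpenAI}. Each of these theorems translates a notion defined by
machines into one in which no machine occurs.

Computation over $\IR$ and $\IC$ is modelled by the machines of
\person{Blum}, \person{Shub}, and \person{Smale} \cite{BSS,BCSS}.
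\person{Meer} and \person{Ziegler} \cite{MZ} brought combinatorial group
theory into this model. They considered groups whose generators are real
vectors, and constructed one with BSS-decidable generators and relators whose
word problem is as hard as the real Halting Problem. They then asked for a
real version of Higman's Theorem. For that purpose, decidability of the
relators is too weak a substitute for finiteness:

\begin{example}[Padding, after \cite{Craig}]\label{x:Padding}
Let $R$ be a semi-decidable set of relators. Add a generator $t$ and the
relator $t$, and replace each $r\in R$ with $rt^k$, where $k$ is the number of
steps in which $r$ is accepted. The group is unchanged, and its relators are
now decidable.\qed
\end{example}

The substitute we use is a \emph{definable presentation}. It consists of
finitely many families of generators and finitely many schemes of relators,
with parameters ranging over semi-algebraic sets (over $\IC$: constructible
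sets). This notion mentions no machine, and it is the form in which
presentations of matrix groups usually arise. We show that it supports all
three characterizations:

\begin{center}
\begin{tabular}{l@{\;\;}|@{\;\;}l@{\;\;}|@{\;\;}l@{\;\;}|@{\;\;}l}
word problem & embeds into a definably presented & over & \\ \hline
semi-decidable & group & $\IR,\IC$ & Theorem~\ref{t:Higman}\\
in $\NP$ & group with polynomial Dehn function & $\IR,\IC$ & Theorem~\ref{t:NP}\\
decidable & simple group & $\IR$ & Theorem~\ref{t:Simple}
\end{tabular}
\end{center}

\subsection{Relation to Previous Works}
The paper \cite{MZ} ends with five questions. The first three ask whether a
group with BSS-complete word problem can have semi-algebraic generators,
whether one exists over $\IC$, and whether its relators can be confined to a
space of finite dimension. The fourth asks for a real Higman Theorem, the
fifth for $\NP_\IR$-complete word problems. Theorem~\ref{t:Higman} and
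Corollary~\ref{c:Complete} answer all five affirmatively. We are not aware of
earlier answers, apart from what Example~\ref{x:Padding} gives for the literal
reading of the fourth.

The discrete theorems concern countable groups and Turing machines, and we use
none of them. In particular we do not need the $S$-machines behind \cite{BORS}
and its improvement by \person{Wagner} \cite{Wagner}. We do borrow several
classical devices. Configurations are encoded by free generators inside an HNN
extension, as by \person{Aanderaa} and \person{Cohen} \cite{AC}; compare also
the words $\bar w_{\bar r}$ of \cite{MZ}. Section~\ref{s:Equalizer} uses
\person{Mihailova}'s fibre product \cite{Mihailova}, and Section~\ref{s:Final}
uses Higman's `rope trick' \cite[Lemma~IV.7.6]{LS}. Discrete embeddings which
preserve the difficulty of the word problem are due to \person{Clapham}
\cite{Clapham} and \person{Valiev} \cite{Valiev}. The extension in
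Lemma~\ref{l:Plus} follows \cite{BH}. The proof in \cite{OpenAI} also alternates
between finitely presented and simple objects by means of a program referring
to itself; it proceeds through algebras and permutation groups, whereas ours
stays with HNN extensions and exploits a real parameter.

\subsection{Overview}
Section~\ref{s:BSS} fixes the machine model. Section~\ref{s:Groups} introduces
definable presentations and proves the easy implications.
Section~\ref{s:Embedding} contains the main construction. The relators of the
given group are first obtained from the set on which two homomorphisms agree
(Sections~\ref{s:Machine} and \ref{s:Equalizer}). The key step,
Section~\ref{s:Cosets}, modifies this pair so that a coset of its equalizer can
be recovered in polynomial time from the discrepancy between the two maps.
As a result, the Dehn function can be bounded without any information on the
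geometry of the group which simulates the machine
(Sections~\ref{s:Double} and \ref{s:Final}). Section~\ref{s:Simple} treats
simple groups, and Section~\ref{s:Conclusion} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{BSS-Machines and Machines with Two Stacks}\label{s:BSS}
Let $\IK$ be $\IR$ or $\IC$, let $\IK^\infty=\biguplus_{d\geq1}\IK^d$, and
$\IN=\{0,1,2,\ldots\}$. A BSS-machine over $\IK$ consists of a finite program
text and finitely many constants from $\IK$. It performs field operations and
tests at unit cost; the tests are `$\geq0$' over $\IR$ and `$=0$' over $\IC$.
Computability and running time always refer to this model \cite{BCSS}.

\begin{definition}
\begin{enumerate}
\item[a)] A subset of some $\IK^N$ is \emph{definable} if it is a finite
Boolean combination of sets given by polynomial inequalities ($\IK=\IR$) or
equations ($\IK=\IC$). It is definable \emph{over $\IQ$} if the polynomials can
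be chosen with rational coefficients.
\item[b)] A map on a definable set is \emph{elementary} if it can be computed
in a bounded number of steps.
\item[c)] A machine $\IM$ is a \emph{verifier} for a set $W$ if $w\in W$ holds
exactly when $\IM$ accepts $(w,z)$ for some finite sequence $z$ over $\IK$.
The \emph{cost} of $w\in W$ is the least sum of the length of such a $z$ and
the running time. $\NP_\IK$ consists of the sets having a verifier of
polynomially bounded cost.
\end{enumerate}
\end{definition}
Finite disjoint unions are encoded by integer tags. Definable sets are
decidable in bounded time. By quantifier elimination, their images under
elementary maps are definable.

\begin{fact}\label{f:Projection}
A set has a verifier if and only if it is semi-decidable. A set is decidable
if both it and its complement are semi-decidable.
\end{fact}
Indeed, for inputs of a given size, `cost at most $t$' is a first-order
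condition. One eliminates its quantifiers and tests it for $t=1,2,\ldots$;
compare \cite{Michaux}. No new constants are needed.

\begin{definition}
A \emph{two-stack machine} has a definable set $Q$ of states, containing $q_0$
and $q_+$, and a definable stack alphabet $\Gamma$. In state $q_+$ it halts.
Every other state $q$ determines a stack $i\in\{1,2\}$ and is of one of two
kinds. A \emph{push state} determines a symbol $a\in\Gamma$ to be put on stack
$i$, and the next state. In a \emph{pop state} the top symbol $a$ of stack $i$
is removed, and $(q,a)$ determines at most one next state. All these
dependencies are elementary.
\end{definition}
For a set $X$, let $X^\pm$ consist of the formal symbols $x$ and $x^{-1}$,
$x\in X$. We write stack contents with the top symbol last.

\begin{lemma}\label{l:Stacks}
Let $X$ be definable and $\IM$ a verifier for a set of words over $X^\pm$.
There is a two-stack machine with $\Gamma\supseteq X^\pm\uplus\IK\uplus\{\$\}$
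and the following property. Started in $q_0$ with arbitrary stack contents
$\xi_1,\xi_2\in\Gamma^*$, it reaches $q_+$ with both stacks empty if and only if
\[ \xi_1=\$w,\qquad \xi_2=\$z,\qquad w\in(X^\pm)^*,\qquad z\in\IK^*,\qquad
   \IM\text{ accepts }(w,z). \]
The number of moves is then polynomial in $|w|$, $|z|$, and the running time
of $\IM$.
\end{lemma}
\begin{proof}
Two stacks placed top to top form a tape, and a pop followed by a push moves
the head. A state consists of a discrete label and a bounded number of
registers, so an operation or test on numbers already fetched is part of a
transition. The cells which $\IM$ addresses are marked and fetched by scanning
the tape, at polynomial overhead.

The topmost $\$$ on either stack is treated as an end of the tape: when popped,
it is put back at once. The machine checks the format of its input and
simulates $\IM$. Upon acceptance it erases the tape, pops the two end markers,
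and enters $q_+$. In all other cases it gets stuck or runs forever.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Word Problem and Definable Presentations}\label{s:Groups}
\subsection{Presenting Groups over $\IK$}
As in \cite{MZ}, $\langle X\rangle$ denotes the free group on $X$, and
$\langle W\rangle_G$ the subgroup of $G$ generated by $W$. The elements of $X$
are mere letters; their arithmetic has no bearing on the group operation.
The length $|w|$ of a word is its number of letters.

\begin{definition}\label{d:Groups}
\begin{enumerate}
\item[a)] A \emph{group over $\IK$} is a presented group
$G=\langle X|R\rangle$ with decidable $X\subseteq\IK^\infty$. Its \emph{word
problem} $\WP(G)$ is the set of words over $X^\pm$ which equal $1$ in $G$.
\item[b)] The presentation is \emph{definable} if $X$ is definable, the words
in $R$ have bounded length, and those of each length form a definable set of
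tuples.
\item[c)] The \emph{area} of $w\in\WP(G)$ is the least number of conjugates of
words $r^{\pm1}$, $r\in R$, whose product in $\langle X\rangle$ is $w$. The
\emph{Dehn function} $\delta_G(n)\in\IN\cup\{\infty\}$ is the supremum of the
areas for $|w|\leq n$. It is \emph{polynomial} if it is bounded by a polynomial.
\item[d)] An embedding $G\to\langle Z|R'\rangle$ is \emph{effective} \cite{MZ}
if it is induced by a computable injection $X\to\langle Z\rangle$ with
decidable image and computable inverse. A homomorphism is \emph{elementary} if
it is induced by an elementary map from letters to words.
\end{enumerate}
\end{definition}
An elementary homomorphism increases lengths by at most a constant factor.

\begin{example}
Every finite presentation is definable. So is the multiplication table of a
semi-algebraic group, and so is the Weil presentation of
$\operatorname{SL}_2(\IR)$ discussed in \cite{MZ}.\qed
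\end{example}

\subsection{From Embeddings to Algorithms}
The following is a standard consequence of van Kampen's Lemma
\cite[\S V.1]{LS}: the conjugators can be read along simple paths in a diagram.

\begin{fact}\label{f:Kampen}
If all relators have length at most $\ell$ and $w$ has area $m$, then
$w=\prod_{j=1}^m v_jr_j^{\pm1}v_j^{-1}$ in the free group, with relators $r_j$
and $|v_j|\leq|w|+\ell m$.
\end{fact}

\begin{lemma}\label{l:Easy}
Let $H=\langle Z|R\rangle$ be a group over $\IK$.
\begin{enumerate}
\item[a)] If $R$ is semi-decidable, so is $\WP(H)$.
\item[b)] If the presentation is definable and $\delta_H$ is polynomial, then
$\WP(H)\in\NP_\IK$.
\item[c)] If $R$ is semi-decidable and $H$ is simple, then $\WP(H)$ is decidable.
\end{enumerate}
\end{lemma}
\begin{proof}
For a), which is proved in \cite{MZ}, guess a product of conjugates of relators
and apply Fact~\ref{f:Projection}. For b), this guess has polynomial size by
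Fact~\ref{f:Kampen}. For c) we follow \person{Kuznetsov} \cite{Kuznetsov}. Fix a
word $w_0\neq1$ in $H$. Then $w\neq1$ holds in $H$ if and only if $w_0=1$ holds
in $\langle Z|R\cup\{w\}\rangle$, and this is semi-decidable in $w$ as in a).\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Algorithms to Embeddings}\label{s:Embedding}
Here are the first two main results. Both hold for $\IK=\IR$ and for $\IK=\IC$.

\begin{theorem}\label{t:Higman}
A group over $\IK$ has semi-decidable word problem if and only if it admits an
effective embedding into a definably presented group.
\end{theorem}

\begin{theorem}\label{t:NP}
A group over $\IK$ with a definable set of generators has word problem in
$\NP_\IK$ if and only if it admits an elementary embedding into a definably
presented group with polynomial Dehn function.
\end{theorem}

They will follow from one construction.

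\begin{theorem}\label{t:Main}
Let $X$ be definable, $\IM$ a verifier for a set $W$ of words over $X^\pm$, and
$G=\langle X|W\rangle$. There are a definably presented group
$H=\langle Z|R\rangle$ with $X\subseteq Z$ and a polynomial $p$ such that:
\begin{enumerate}
\item[a)] The inclusion $X\subseteq Z$ induces an embedding $G\to H$.
\item[b)] $\WP(H)$ is decidable in polynomial time with an oracle for $\WP(G)$.
\item[c)] If $W=\WP(G)$, and if all words of length at most $n$ in $W$ have
cost at most $T(n)$, then $\delta_H(n)\leq p\big(n+T(p(n))\big)$.
\end{enumerate}
\end{theorem}
We keep $X$, $\IM$, $W$, and $G$ fixed until the end of Section~\ref{s:Final}.

\subsection{Tools from Group Theory}
The next two facts can be found in \cite[\S IV.2]{LS}.

\begin{fact}[Britton's Lemma]\label{f:Britton}
Let $M$ be the HNN extension of $B$ with stable letters $\theta\in\Theta$ and
relations $\theta^{-1}x\theta=\phi_\theta(x)$, $x\in A_\theta$, where
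$\phi_\theta:A_\theta\to B_\theta$ are isomorphisms between subgroups of $B$.
Then $B$ embeds into $M$. A word which contains a stable letter and represents
an element of $B$ contains a \emph{pinch}: a subword $\theta^{-1}v\theta$ or
$\theta v\theta^{-1}$, where $v$ is a word in the generators of $B$ representing
an element of $A_\theta$ or $B_\theta$, respectively.
\end{fact}
In particular, if $C\leq B$ satisfies $\phi_\theta(C\cap A_\theta)=C\cap B_\theta$
for all $\theta$, then
\begin{equation}\label{e:Good}
\langle C\cup\Theta\rangle_M\cap B\;=\;C .
\end{equation}
For in a product of elements of $C$ and stable letters, any pinch can be
replaced by an element of $C$.

\begin{fact}[Amalgams]\label{f:Amalgam}
Call a product $k_1\cdots k_m$ of elements of the two factors of $P*_LP'$
\emph{reduced} if $m=1$, or if the $k_j$ alternate between the factors and none
lies in $L$. For $m\geq2$, a reduced product lies in neither factor. Any other
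reduced product $l_1\cdots l_{m'}$ with the same value then has $m'=m$, has $l_j$
in the same factor as $k_j$, and satisfies $k_1\cdots k_j\in l_1\cdots l_jL$ for
all $j$.
\end{fact}

Call a group \emph{basic} if it arises from free groups on definable sets by
finitely many direct and free products. Its natural presentation, by
commutators of letters, is definable.

\begin{observation}\label{o:Basic}
A basic group has a polynomial-time word problem, and its Dehn function is at
most $n^2$. In a free product of basic groups, the normal form (the
decomposition into alternating non-trivial syllables) is computable in
polynomial time.
\end{observation}
Indeed, by induction on the construction, every non-empty trivial word contains
a subword $xvx^{-1}$ in which the letter $x$ commutes with each letter of $v$
by a defining relation.

\subsection{Computations inside an HNN Extension}\label{s:Machine}
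Take the two-stack machine of Lemma~\ref{l:Stacks}. For $i=1,2$ let $V_i$ be the
free group on the letters $(a,j)_i$ with $a\in\Gamma$ and $j\in\IK$, and put
$V=V_1\times V_2$. The index $j$ records the depth in the stack: the content
$\xi=a_1\cdots a_n$ of stack $i$ is represented by
\[ [\xi]_i\;:=\;(a_1,n-1)_i\,(a_2,n-2)_i\cdots(a_n,0)_i . \]
We need three more pieces of notation.
\begin{itemize}
\item $\sigma_i$ is the automorphism of $V$ with $(a,j)_i\mapsto(a,j+1)_i$ which
fixes the other factor.
\item $V^{(i)}\leq V$ is generated by all letters except the $(a,-1)_i$,
$a\in\Gamma$.
\item $\tp_i:V\to\langle\Gamma\rangle$ is the homomorphism which sends $(a,0)_i$
to $a$ and all other letters to $1$. It kills $\sigma_i(V^{(i)})$.
\end{itemize}

A \emph{configuration} is any pair $(v,q)\in V\times Q$. It is \emph{genuine} if
$v=[\xi_1]_1[\xi_2]_2$ for some stack contents $\xi_1,\xi_2$.
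A \emph{rule} is a tuple $\theta=(q,i,a,q')$ such that the machine passes from
$q$ to $q'$ by pushing $a$ on stack $i$, or from $q'$ to $q$ by popping $a$ from
stack $i$. The set $\Theta$ of rules is definable. The rule $\theta$ \emph{links}
\begin{equation}\label{e:Link}
(v,q)\qquad\text{with}\qquad\big(\sigma_i(v)\,(a,0)_i\,,\;q'\big)
\qquad\text{for all } v\in V^{(i)} .
\end{equation}
For a push we call the right-hand configuration a \emph{successor} of the
left-hand one; for a pop, the other way round. Let $\calA$ be the set of
configurations from which a chain of successors leads to $(1,q_+)$.

\begin{lemma}\label{l:Configurations}
\begin{enumerate}
\item[a)] Of two linked configurations, both or neither belong to $\calA$.
\item[b)] $(v,q_0)\in\calA$ holds if and only if $v=[\$w]_1[\$z]_2$ for a pair
$(w,z)$ accepted by $\IM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every configuration has at most one successor. For a push state this is clear.
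For a pop state, the letter $a$ in (\ref{e:Link}) is determined by applying
$\tp_i$, and it determines $q$ and $v$. Since $(1,q_+)$ has no successor, a
configuration with a successor lies in $\calA$ exactly if the successor does.
This proves a).

Since $\IK$ has characteristic zero, $[\xi]_i$ contains no letter of depth $-1$.
Moreover $\tp_i([\xi]_i)$ is the top symbol of $\xi$, or $1$ if $\xi$ is empty.
Hence if one side of (\ref{e:Link}) is genuine, so is the other, and on genuine
configurations the successor is given by the move of the machine. As $(1,q_+)$
is genuine, so is every member of $\calA$. Now b) is Lemma~\ref{l:Stacks}.\qed
\end{proof}

Let $\overline V$ be a copy of $V$, and consider the basic group
\[ B\;:=\;V*\overline V*\langle Q\rangle,\qquad\text{with elements}\qquad
   \omega(v,q)\;:=\;v\,q\,\overline v^{\,-1}. \]
Let $\Omega\leq B$ be generated by all $\omega(v,q)$.

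\begin{lemma}\label{l:Free}
The $\omega(v,q)$ form a free basis of $\Omega$. For any $V'\leq V$, $v_0\in V$,
and $q\in Q$,
\[ \Omega\cap\big\langle V'\cup\overline{V'}\cup\{\omega(v_0,q)\}\big\rangle_B
 \;=\;\big\langle\omega(vv_0,q):v\in V'\big\rangle_B . \]
\end{lemma}
\begin{proof}
Erasing bars is a homomorphism $\chi:B\to V*\langle Q\rangle$. It sends the
$\omega(v,q)$ to the elements $vqv^{-1}$, which form a free basis of the kernel
of the retraction $V*\langle Q\rangle\to V$. So the $\omega(v,q)$ are free, and
$\chi$ is injective on $\Omega$.

The inclusion `$\supseteq$' is clear. If $x$ lies in the left-hand side, then
$\chi(x)$ is a product of $V'$-conjugates of $(v_0qv_0^{-1})^{\pm1}$, followed by
an element of $V'$. The latter is trivial, as $\chi(x)$ lies in the kernel. Thus
$\chi(x)$ is the image of an element of the right-hand side, and injectivity
on $\Omega$ finishes the proof.\qed
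\end{proof}

For $\theta=(q,i,a,q')$ put
$A_\theta:=\langle V^{(i)}\cup\overline{V^{(i)}}\cup\{q\}\rangle_B$, and define
$\phi_\theta$ on $A_\theta$ by
\[ v\mapsto\sigma_i(v),\qquad \overline v\mapsto\overline{\sigma_i(v)},\qquad
   q\mapsto\omega\big((a,0)_i,q'\big). \]
This is the restriction of an automorphism of $B$, hence an isomorphism onto
its image $B_\theta$. Let $M$ be the HNN extension of $B$ by all $\phi_\theta$,
with stable letters $\theta\in\Theta$. Imposing the new relations on the letters
which generate $A_\theta$ gives a definable presentation $M=\langle Y|R_M\rangle$.
If $\theta$ links $c$ on the left of (\ref{e:Link}) with $c'$ on the right, then
\begin{equation}\label{e:Step}
\theta^{-1}\,\omega(c)\,\theta\;=\;\phi_\theta(\omega(c))\;=\;\omega(c') .
\end{equation}

Let $U_1\subseteq Y$ consist of $q_0$ and the letters of $V$ and $\overline V$,
and let $U_2:=\Theta\cup\{q_+\}$. Let $\pi_0:B\to\langle X\rangle$ send $(a,j)_1$
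to $a$ whenever $a\in X^\pm$, and all other letters to $1$.

\begin{lemma}\label{l:Intersection}
\begin{enumerate}
\item[a)] $\pi_0$ maps $\langle U_1\rangle_M\cap\langle U_2\rangle_M$ into the
subgroup of $\langle X\rangle$ generated by $W$.
\item[b)] For $w\in W$ of cost $t$ there are words $b$ over $U_1^\pm$ and $l$
over $U_2^\pm$ with $\pi_0(b)=w$ and $b=l$ in $M$, such that $|b|$, $|l|$, and
the area of $bl^{-1}$ are polynomial in $|w|+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $C:=\langle\omega(c):c\in\calA\rangle_B$. By Lemma~\ref{l:Free},
$\Omega\cap A_\theta$ and $\Omega\cap B_\theta$ are generated by the
$\omega(c)$ with $c$ on the left and on the right of (\ref{e:Link}),
respectively. Subgroups generated by subsets of a free basis intersect in the
subgroup generated by the common subset. So (\ref{e:Step}) and
Lemma~\ref{l:Configurations}a) give $\phi_\theta(C\cap A_\theta)=C\cap B_\theta$.

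Since $q_+=\omega(1,q_+)\in C$, Equation~(\ref{e:Good}) shows that the
intersection in a) is contained in $C\cap\langle U_1\rangle_B$. By
Lemma~\ref{l:Free} with $V'=V$, this group is generated by the $\omega(v,q_0)$
with $(v,q_0)\in\calA$. By Lemma~\ref{l:Configurations}b), $\pi_0$ maps each of
them into $W$.

b) Take a witness $z$ realizing the cost, and let
$b:=\omega([\$w]_1[\$z]_2,q_0)$. The machine reaches $(1,q_+)$ in $m$ moves,
with $m$ polynomial in $|w|+t$. By (\ref{e:Step}), $b$ equals a conjugate $l$ of
$q_+$ by a word of length $m$ over $\Theta^\pm$. Each move uses a number of
relators linear in the height of the stacks, which is at most $|w|+t+m+2$.\qed
\end{proof}

\subsection{Passing to an Equalizer}\label{s:Equalizer}
\begin{lemma}\label{l:Equalizer}
There are a free group $F=\langle U\rangle$ on a definable set, a basic group
$J$, and elementary homomorphisms $g,h:F\to J$ and $\pi:F\to\langle X\rangle$,
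such that the subgroup $S:=\{u\in F:g(u)=h(u)\}$ has the following properties.
\begin{enumerate}
\item[a)] Every element of $\pi(S)$ is trivial in $G$.
\item[b)] Every $w\in W$ of cost $t$ equals $\pi(u)$ for some $u\in S$ of length
polynomial in $|w|+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the disjoint union of copies of $U_1$, $U_2$, $Y$, and $R_M$; so
each relator of $M$ is now a single letter. Put
$J:=\langle Y\rangle\times\langle Y\rangle$ and define:
\begin{center}
\begin{tabular}{c@{\;\;}|@{\;\;}c@{\qquad}c@{\qquad}c@{\qquad}c}
 & $y\in U_1$ & $y\in U_2$ & $y\in Y$ & $r\in R_M$\\ \hline
$g$ & $(y,1)$ & $(1,y)$ & $(1,1)$ & $(1,1)$\\
$h$ & $(1,1)$ & $(1,1)$ & $(y,y)$ & $(r,1)$\\
$\pi$ & $\pi_0(y)$ & $1$ & $1$ & $1$
\end{tabular}
\end{center}
For every $u\in F$ we have $g(u)=(b,l)$ with words $b$ over $U_1^\pm$ and $l$ over
$U_2^\pm$, and $\pi(u)=\pi_0(b)$. The two components of $h(u)$ are equal in $M$.
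So a) follows from Lemma~\ref{l:Intersection}a).

For b), take $b$ and $l$ from Lemma~\ref{l:Intersection}b), and write
$b=\big(\prod_jv_jr_j^{\pm1}v_j^{-1}\big)\,l$ as in Fact~\ref{f:Kampen}. Read the
right-hand side as a word $u_0$ in the letters from $Y$ and $R_M$. Then
$h(u_0)=(b,l)$. Now let $u$ be $u_0$, followed by $b$ in the letters from $U_1$
and by $l$ in the letters from $U_2$. Then $g(u)=h(u)=(b,l)$ and $\pi(u)=w$.\qed
\end{proof}
From here on only Lemma~\ref{l:Equalizer} is used; the group $M$ plays no
further role.

\subsection{Recovering Cosets}\label{s:Cosets}
The element $g(u)h(u)^{-1}$ determines the coset $uS$. However, it may be short
although every member of $uS$ is very long. We therefore replace $g,h$ with a
better pair. Bars again denote copies. Put
\[ K:=F\times J,\qquad E:=F*\overline F,\qquad P:=(K*\overline K)\times F . \]
The group $P$ is basic. Let $\hat g:E\to K*\overline K$ act as $u\mapsto(u,g(u))$
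on each of the two free factors, and define $\hat h$ likewise. Let $\tau:E\to F$
erase the bars. Define elementary homomorphisms $\alpha,\beta:E\to P$ by
\[ \alpha(e):=\big(\hat g(e),\tau(e)\big),\qquad \beta(e):=\big(\hat h(e),1\big). \]
Let $\rho:P\to E$ keep the letters of $F\leq K$ and of
$\overline F\leq\overline K$, and delete all others, including those of the last
direct factor. Then $\rho\alpha=\rho\beta=\mathrm{id}_E$. Finally put
\[ L:=\beta(E),\qquad A:=\{e\in E:\alpha(e)=\beta(e)\},\qquad
   \partial(e):=\alpha(e)\beta(e)^{-1}. \]
Applying $\rho$, or rearranging, one checks
\begin{equation}\label{e:Retract}
k\in L\Leftrightarrow k=\beta\rho(k),\qquad
\alpha(e)\in L\Leftrightarrow e\in A,\qquad
\partial(e_1)=\partial(e_2)\Leftrightarrow e_1A=e_2A .
\end{equation}

\begin{lemma}\label{l:Cosets}
\begin{enumerate}
\item[a)] $A=\langle S\cup\overline S\rangle_E\cap\ker\tau$.
\item[b)] There is a polynomial-time algorithm which, given a word representing
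$\partial(e)$ for some unknown $e\in E$, returns an element of $eA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the normal form of $e$ as $x_1\cdots x_m\,e_0$, where $e_0$ is the longest
final segment all of whose syllables lie in $S\cup\overline S$. Then
$\hat g(e_0)=\hat h(e_0)$. So $\partial(e)=(\kappa,\tau(e))$, where $\kappa=1$ if
$m=0$, and otherwise
\begin{equation}\label{e:Kappa}
\kappa\;=\;\hat g(x_1)\cdots\hat g(x_{m-1})\cdot
\big(\hat g(x_m)\hat h(x_m)^{-1}\big)\cdot
\hat h(x_{m-1})^{-1}\cdots\hat h(x_1)^{-1}.
\end{equation}
The middle term is non-trivial since $x_m\notin S\cup\overline S$, and the others
are non-trivial since $\hat g,\hat h$ are injective. Thus (\ref{e:Kappa}) is the
normal form of $\kappa$, with $2m-1$ syllables. In particular $\partial(e)=1$
holds exactly if $m=0$ and $\tau(e)=1$. This is a).

For b), the algorithm computes the normal form of $\kappa$. If $\kappa=1$, then
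$e=e_0$, and it returns $\tau(e)\in S$. This lies in $eA$ by a).

Otherwise it reads off $m$, obtains $x_1,\ldots,x_{m-1}$ by applying $\rho$ to the
first $m-1$ syllables, and sees from the middle syllable which factor contains
$x_m$. It computes
\[ \tau(x_1\cdots x_{m-1})^{-1}\,\tau(e)\;=\;\tau(x_m)\,\tau(e_0) \]
and lets $x^*$ be the copy of this element in that factor. It returns
$e^*:=x_1\cdots x_{m-1}x^*$. We have $x^*=x_ms_0$, where $s_0$ is a copy of
$\tau(e_0)\in S$. Hence $e^{-1}e^*=e_0^{-1}s_0$, which lies in $A$ by a).\qed
\end{proof}
We run this algorithm with a polynomial clock, so that it may also be called on
inputs not of the form $\partial(e)$.

\subsection{Embedding the Double}\label{s:Double}
With primes denoting further copies, form
\[ \Delta:=P*_LP',\qquad D:=E*_AE' . \]
The group $\Delta$ has a definable presentation. It consists of the
presentations of $P$ and $P'$ together with $\beta(x)=\beta(x)'$ for
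$x\in U\cup\overline U$. For $e\in A$ we have
$\alpha(e)=\beta(e)=\beta(e)'=\alpha(e)'$ in $\Delta$. So $e\mapsto\alpha(e)$ and
$e'\mapsto\alpha(e)'$ define a homomorphism $\iota:D\to\Delta$. By
(\ref{e:Retract}) it sends reduced products to reduced products. As $\alpha$ is
injective, Fact~\ref{f:Amalgam} shows that $\iota$ is injective.

\begin{lemma}\label{l:Double}
\begin{enumerate}
\item[a)] $\WP(\Delta)$ is decidable in polynomial time, and $\delta_\Delta$ is
polynomial.
\item[b)] Given a word $k$ in the generators of $\Delta$, one can decide in
polynomial time whether $k\in\iota(D)$ and, if so, compute a word $d$ in the
generators of $D$ with $\iota(d)=k$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Cut a word of length $n$ into maximal pieces over $P$ and over $P'$. As long
as there are at least two pieces and some piece $k$ lies in $L=L'$, replace it
by the copy of $\beta\rho(k)$ in the other factor and merge it with its
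neighbours. This happens at most $n$ times.

For a letter $x$, the word $\beta(x)$ has bounded length and contains exactly one
letter kept by $\rho$. So the number of such letters, primed or not, never
exceeds $n$. Each replacement thus adds $O(n)$ letters, and the length remains
$O(n^2)$. By (\ref{e:Retract}) and Observation~\ref{o:Basic}, each replacement
takes polynomial time and polynomially many relators. The result is a reduced
product. It is trivial only if it consists of one piece which is trivial in $P$
or $P'$. This proves a).

b) Bring $k$ into reduced form $k_1\cdots k_m$ as in a). If $m=1$, say $k\in P$,
then $k\in\iota(D)$ holds exactly if $k=\alpha\rho(k)$, by Fact~\ref{f:Amalgam}
and (\ref{e:Retract}).

Let $m\geq2$, and suppose for the moment that $k\in\iota(D)$. By
Fact~\ref{f:Amalgam}, $\iota^{-1}(k)$ is a reduced product of $m$ syllables. They
are copies of certain $e_1,\ldots,e_m\in E$, the $j$-th being primed exactly if
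$k_j$ is. Put $f_j:=e_1\cdots e_j\in E$, and let $y_j\in P$ arise from
$k_1\cdots k_j$ by erasing all primes. Erasing primes is a homomorphism
$\Delta\to P$, so Fact~\ref{f:Amalgam} gives
\[ y_j\in\alpha(f_j)L\quad(j<m),\qquad\quad y_m=\alpha(f_m). \]
If $y_j=\alpha(f_j)\beta(e)$, then $\rho(y_j)=f_je$, and therefore
\[ y_j\cdot\beta\rho(y_j)^{-1}\;=\;\partial(f_j). \]
The left-hand side is known. So Lemma~\ref{l:Cosets}b) yields $v_j=f_ja_j$ with
$a_j\in A$, for $0<j<m$. Put $v_0:=1$, $v_m:=\rho(y_m)=f_m$, and $a_0=a_m=1$. Then
\[ v_{j-1}^{-1}v_j\;=\;a_{j-1}^{-1}\,e_j\,a_j\qquad(1\leq j\leq m). \]
Let $d$ be the product of these $m$ words, the $j$-th being primed exactly if
$k_j$ is. Since $a_j=a_j'$ in $D$, the product telescopes to $\iota^{-1}(k)$.

The computation of $d$ used only $k$. Each $v_j$ was obtained from $y_j$ by a
separate call, so the total time is polynomial. For arbitrary $k$, we carry out
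this computation and test $\iota(d)=k$ by a). If some step or the test fails,
then $k\notin\iota(D)$.\qed
\end{proof}

\subsection{Assembling the Group}\label{s:Final}
For a word $d$ in the generators of $D$, let $\phi(d)$ be the word over $X^\pm$
obtained by applying $\pi$ to the letters from $U$ and deleting all barred or
primed letters. By Lemmas~\ref{l:Cosets}a) and \ref{l:Equalizer}a), $\phi(A)$ is
trivial in $G$. So $\phi$ induces a homomorphism $D\to G$.

Let $H$ be generated by $X$, the generators of $\Delta$, and a letter $s$,
subject to
\begin{itemize}
\item the relators of $\Delta$;
\item $xy=yx$ for $x\in X$ and all generators $y$ of $\Delta$;
\item $s^{-1}\iota(x)s=\iota(x)\phi(x)$ for all generators $x$ of $D$.
\end{itemize}
This presentation is definable. Note that it does not include $W$.

\begin{proof}[Theorem~\ref{t:Main}]
For any word $d$ in the generators of $D$, the relation
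\begin{equation}\label{e:Rope}
s^{-1}\iota(d)\,s\;=\;\iota(d)\,\phi(d)
\end{equation}
follows from $O(|d|^2)$ relators of $H$.

a) Let $w\in W$ have cost $t$, and take $u$ from Lemma~\ref{l:Equalizer}b). Then
$e:=u\,\overline u^{\,-1}$ lies in $A$, so $\iota(e)=\iota(e')$ in $\Delta$.
Moreover $\phi(e)=w$ and $\phi(e')=1$. By (\ref{e:Rope}),
\[ \iota(e)\,w\;=\;s^{-1}\iota(e)s\;=\;s^{-1}\iota(e')s\;=\;\iota(e')\;=\;\iota(e). \]
Hence $w=1$ in $H$. Together with Lemma~\ref{l:Double}a), this calculation shows:
\begin{equation}\label{e:Area}
\text{the area of $w$ in $H$ is polynomial in $|w|+t$.}
\end{equation}
Adding $W$ to the relators therefore does not change $H$. So $H$ is the HNN
extension of $\Delta\times G$ along the isomorphism
$(\iota(d),1)\mapsto(\iota(d),\phi(d))$, $d\in D$. By Fact~\ref{f:Britton}, $G$
embeds into $H$.

b) Take a word of length $n$. By commutations, bring each block between
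consecutive letters $s^{\pm1}$ into the form $k\gamma$, with $k$ over the
generators of $\Delta$ and $\gamma$ over $X^\pm$. Use Lemma~\ref{l:Double}b) and
the oracle to look for a pinch, and remove it as follows:
\begin{align*}
s^{-1}\,k\gamma\,s\;&\longrightarrow\;k\,\phi(d)
 &&\text{if $k=\iota(d)$ in $\Delta$ and $\gamma=1$ in $G$,}\\
s\,k\gamma\,s^{-1}\;&\longrightarrow\;k
 &&\text{if $k=\iota(d)$ in $\Delta$ and $\gamma=\phi(d)$ in $G$.}
\end{align*}
Here $d$ is the word provided by Lemma~\ref{l:Double}b). Sort the merged block
again and repeat.

The point is that $k$ is copied literally. The total number of letters from
$\Delta$ thus never exceeds $n$, and each $d$ has length bounded by one fixed
polynomial in $n$. There are at most $n$ pinches, and each adds only the letters
of one $\phi(d)$. So all words remain of polynomial length. If no pinch is left
but some $s^{\pm1}$ is, the word is non-trivial by Fact~\ref{f:Britton}.
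Otherwise it has the form $k\gamma$, and we test $k$ in $\Delta$ and $\gamma$ in $G$.

c) Apply this procedure to a trivial word and count relators. Each pinch
requires commutations, the passage from $k$ to $\iota(d)$ and back, and one
instance of (\ref{e:Rope}). By Lemma~\ref{l:Double}a) these have polynomial area.
In addition it requires one relation of $G$ of polynomial length, namely
$\gamma$ or $\gamma\phi(d)^{-1}$. The last step requires one relation of $\Delta$
and one of $G$. As $W=\WP(G)$, these at most $n+1$ relations of $G$ belong to $W$,
and (\ref{e:Area}) bounds their areas. This gives the stated estimate.\qed
\end{proof}

The constants of $\IM$ entered only through the transitions of the two-stack
machine, where they are used in a bounded number of arithmetic steps. All later
sets, maps, and algorithms were built from these transitions by fixed recipes.
We record this for Section~\ref{s:Simple}.

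\begin{scholium}\label{sch:Uniform}
The construction uses no constants except those of $X$ and $\IM$. Fix $X$ and the
program text of $\IM$, and let the tuple $\mathbf c$ of its constants vary. Then
the resulting presentations $\langle Z_{\mathbf c}|R_{\mathbf c}\rangle$ have
uniformly bounded dimension and relator length, the sets
$\{(\mathbf c,z):z\in Z_{\mathbf c}\}$ and $\{(\mathbf c,r):r\in R_{\mathbf c}\}$
are definable, and a single algorithm, given $\mathbf c$, performs the reduction
in Theorem~\ref{t:Main}b).
\end{scholium}

Theorem~\ref{t:NP} is now immediate. One direction is Theorem~\ref{t:Main}a) and
c) with polynomial $T$, and the other is Lemma~\ref{l:Easy}b).

\subsection{Arbitrary Generators and Complete Problems}
For Theorem~\ref{t:Higman} we reduce to one fixed alphabet by the method of
\cite{HNN}. Put $X_0:=\{a,c\}\cup\{b_r:r\in\IK\}$, and for
$x=(r_1,\ldots,r_d)\in\IK^\infty$ let
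\[ a_x:=(b_{r_1}\cdots b_{r_d})^{-1}\,a\,(b_{r_1}\cdots b_{r_d}),\qquad
   \lambda(x):=c^{-1}a_x\,c\,a_x^{-1}. \]
Let $\Phi$ be the free group on $a$ and the $b_r$. The normal closure of $a$ in
$\Phi$ has a free basis consisting of the conjugates of $a$ by reduced words in
the $b_r$. This basis contains all $a_x$, and rewriting a word in it takes
polynomial time.

\begin{lemma}\label{l:Flat}
For a group $G=\langle X|R\rangle$ over $\IK$, let
$G^\flat:=\langle X_0|\lambda(R)\rangle$. Then $\lambda$ induces an effective
embedding $G\to G^\flat$. Moreover, one fixed algorithm decides $\WP(G^\flat)$
with oracles for $X$ and $\WP(G)$.
\end{lemma}
\begin{proof}
The retraction $G*\Phi\to\Phi$ sends $xa_x$ to $a_x$. So both $(a_x)_{x\in X}$
and $(xa_x)_{x\in X}$ are free bases of subgroups of $G*\Phi$. Form the HNN
extension with relations $c^{-1}a_xc=xa_x$. Eliminating the generators
$x=\lambda(x)$ shows that it is $G^\flat$. Hence $G$ embeds, and $x$ can be read off
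from $\lambda(x)$.

To test whether $v\in G*\Phi$ lies in one of the two associated subgroups,
retract $v$ to $\Phi$ and try to express the result in the $a_x$, $x\in X$. This
gives the only possible expression for $v$, which is then tested in $G*\Phi$.
Thus pinches can be found and removed, and Fact~\ref{f:Britton} applies.\qed
\end{proof}

\begin{proof}[Theorem~\ref{t:Higman}]
If $R:=\WP(G)$ is semi-decidable, so is $\lambda(R)$. Compose the embedding of
Lemma~\ref{l:Flat} with the one that Theorem~\ref{t:Main} provides for $G^\flat$.
The converse follows from Lemma~\ref{l:Easy}a).\qed
\end{proof}

\begin{corollary}\label{c:Complete}
\begin{enumerate}
\item[a)] For every semi-decidable $\Lambda\subseteq\IK^\infty$ there is a
definably presented group $H$ such that $\Lambda$ is many-one reducible to
$\WP(H)$, and $\WP(H)$ is Turing reducible to $\Lambda$, both in polynomial time.
\item[b)] Some group with a presentation definable over $\IQ$ has a word problem
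many-one equivalent to the Halting Problem over $\IK$.
\item[c)] Some group with a presentation definable over $\IQ$ has polynomial Dehn
function and an $\NP_\IK$-complete word problem.
\end{enumerate}
\end{corollary}
\begin{proof}
The group $G_\Lambda:=\langle X_0\,|\,\lambda(x),\,x\in\Lambda\rangle$ is the HNN
extension of $\Phi$ in which $c$ centralizes
$\langle a_x:x\in\Lambda\rangle_\Phi$. By Fact~\ref{f:Britton}, $\lambda(x)=1$
holds exactly for $x\in\Lambda$. Removing a pinch just deletes two letters
$c^{\pm1}$, and is justified by polynomially many membership statements
$x\in\Lambda$. So $\WP(G_\Lambda)$ is Turing reducible to $\Lambda$ in polynomial
time. If $\Lambda\in\NP_\IK$, then guessing the pinches and their certificates
shows $\WP(G_\Lambda)\in\NP_\IK$.

Now Theorem~\ref{t:Main} gives a). For b) and c), take for $\Lambda$ the Halting
Problem and an $\NP_\IK$-complete feasibility problem, respectively. Both have
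verifiers without constants \cite{BSS,BCSS}. Use Theorem~\ref{t:Main},
Scholium~\ref{sch:Uniform}, and Lemma~\ref{l:Easy}.\qed
\end{proof}
In particular, $\mathcal P_\IK=\NP_\IK$ holds if and only if every definably
presented group with polynomial Dehn function has a polynomial-time word problem.

\begin{corollary}
There is one group with a presentation definable over $\IQ$ into which every
group over $\IK$ with semi-decidable word problem embeds effectively.
\end{corollary}
\begin{proof}
For a machine code $m\in\IK^\infty$, let $W_m$ be the set of words over $X_0^\pm$
which it accepts. The free product of all $\langle X_0|W_m\rangle$ has relators
which a universal machine semi-decides without constants. By Lemma~\ref{l:Flat}
it contains all the groups in question. Apply Lemma~\ref{l:Easy}a) and
Theorem~\ref{t:Higman}, neither of which introduces constants.\qed
\end{proof}

There is also a consequence for Turing machines. The class $\exists\IR$ consists
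of the discrete problems reducible in polynomial time to the existential theory
of the reals. Equivalently, these are the discrete problems in $\NP_\IR$ with a
verifier without constants \cite{BC}. So Theorem~\ref{t:NP} and
Scholium~\ref{sch:Uniform} give:

\begin{corollary}
A finitely generated group has word problem in $\exists\IR$ if and only if it is
isomorphic to a subgroup, generated by finitely many letters with rational
coordinates, of a group having a semi-algebraic presentation over $\IQ$ with
polynomial Dehn function.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embeddings into Simple Groups}\label{s:Simple}
In this section $\IK=\IR$. The third main result is the real counterpart of the
Boone--Higman Conjecture.

\begin{theorem}\label{t:Simple}
A group over $\IR$ has decidable word problem if and only if it admits an
effective embedding into a semi-algebraically presented simple group.
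\end{theorem}
We shall alternate two extensions. One makes every non-trivial element a normal
generator of the previous stage, and the other is Theorem~\ref{t:Main}. The union
of the resulting tower is simple. To present it, we let the number of the stage
be a real parameter and make the non-integer stages collapse.

\subsection{A Single Stage}
\begin{lemma}\label{l:Plus}
Fix $N$. There is an elementary map $\mu:\IR^N\to\langle X_0\rangle$ with the
following property. For every group $H=\langle Z|R\rangle$ with decidable
$Z\subseteq\IR^N$ there is a group $H^+$ with generators $X_0$ such that:
\begin{enumerate}
\item[a)] $\mu$ induces an embedding $H\to H^+$.
\item[b)] The normal closure in $H^+$ of any non-trivial element of $H$ contains $H$.
\item[c)] One algorithm, depending only on $N$, decides $\WP(H^+)$ with oracles
for $Z$ and $\WP(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $H*\langle y\rangle$. For each pair $(u,v)$ of words over $Z^\pm$ add
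a stable letter $t_{u,v}$. If $u\neq1$ in $H$, impose
\[ t_{u,v}^{-1}\,(uyu^{-1}y^{-1})\,t_{u,v}\;=\;vy ; \]
otherwise impose no relation. Both $uyu^{-1}y^{-1}$ and $vy$ have infinite order,
so this is an HNN extension $H^*$. The normal closure of $u\neq1$ contains every
$vy$, hence $y$, hence every $v$.

A word representing the $k$-th power of $uyu^{-1}y^{-1}$ or of $vy$ has at least
$|k|$ letters $y^{\pm1}$. Membership in the associated subgroups therefore needs
only finitely many tests in $H*\langle y\rangle$. By Fact~\ref{f:Britton}, the
oracles suffice to decide $\WP(H^*)$.

Encode the generators of $H^*$ in $\IR^\infty$: $z\in Z$ as $(0,z)$, $y$ as $(1)$,
and $t_{u,v}$ as $2$ followed by a code of $(u,v)$. Put $H^+:=(H^*)^\flat$ and
$\mu(z):=\lambda((0,z))$, and apply Lemma~\ref{l:Flat}.\qed
\end{proof}

\subsection{All Stages at Once}
\begin{proof}[Theorem~\ref{t:Simple}]
One implication is Lemma~\ref{l:Easy}c). For the other, Lemma~\ref{l:Flat} lets us
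assume that $G$ has generators $X_0$. Let $\mathbf c$ be the constants of a machine
deciding $\WP(G)$. Number effectively, by integers, all program texts that refer
to the constants $\mathbf c$.

\emph{A family of presentations.}
Let $\IU$ be a machine with constants $\mathbf c$ and two more constants $\nu,t$.
Given a word $w$ over $X_0^\pm$, it runs program number $\nu$ on input $(\nu,t,w)$
and accepts if that program does. Regard $\IU$ as a verifier which ignores its
witness, and let $W_{\nu,t}$ be the set it accepts. Theorem~\ref{t:Main} gives
embeddings
\[ G_{\nu,t}:=\langle X_0|W_{\nu,t}\rangle\;\longrightarrow\;
   H_{\nu,t}=\langle Z_{\nu,t}|R_{\nu,t}\rangle . \]
By Scholium~\ref{sch:Uniform}, these presentations form a semi-algebraic family,
with all $Z_{\nu,t}$ in one space $\IR^N$. Moreover one algorithm, given
$(\nu,t)$, decides $Z_{\nu,t}$ and reduces $\WP(H_{\nu,t})$ to $\WP(G_{\nu,t})$.

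\emph{Choice of the program.}
Let $\Pi$ be the following recursive program with input $(\nu,t,w)$.
\begin{enumerate}
\item If $t\notin\IN$, accept. This test terminates, since one can count up to $t$.
\item If $t=0$, decide whether $w=1$ in $G$.
\item If $t=n+1$ with $n\in\IN$, run on $w$ the algorithm of
Lemma~\ref{l:Plus}c) for $H_{\nu,n}^+$. Reduce its queries about $H_{\nu,n}$ to
queries $w_1$ about $G_{\nu,n}$, and answer those by calling $\Pi$ on $(\nu,n,w_1)$.
\end{enumerate}
The text of $\Pi$ depends on that of $\IU$, but not on any value of $\nu$. Now fix
$\nu$ to be the number of $\Pi$, and drop it from the notation.

We claim that, for each $n\in\IN$, the program $\Pi$ halts on all $(\nu,n,w)$ and
decides $\WP(G_n)$, and that
\[ G_0=G,\qquad G_{n+1}=H_n^+ \]
as groups with generators $X_0$. For $n=0$ we have $W_0=\WP(G)$ by Step~2. If
$\Pi$ decides $\WP(G_n)$ at stage $n$, then all recursive calls in Step~3 halt
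with the correct answer. So $\Pi$ halts at stage $n+1$, and
$W_{n+1}=\WP(H_n^+)$. This proves the claim by induction. We obtain a chain of
embeddings
\begin{equation}\label{e:Tower}
G=G_0\;\leq\;H_0\;\leq\;G_1\;\leq\;H_1\;\leq\;G_2\;\leq\;\cdots,
\end{equation}
where $H_n\to G_{n+1}$ is induced by $\mu$. For $t\notin\IN$, on the other hand,
$W_t$ contains all words. Then every letter of $X_0$ is trivial in $H_t$.

\emph{The simple group.}
Let $\Sigma$ have the generators $z_t$ for all real $t\geq0$ and $z\in Z_t$. For a
word $r$, write $r_t$ for the word with index $t$ attached to each letter. The
relations are
\[ r_t=1\quad(r\in R_t),\qquad\qquad z_t=\mu(z)_{t+1}\quad(z\in Z_t). \]
This presentation is semi-algebraic.

If $t\geq0$ is not an integer, then neither is $t+1$. The relations of the first
kind make all letters of $X_0$ with index $t+1$ trivial, and those of the second
kind then give $z_t=1$ for all $z\in Z_t$. No relation involves both integer and
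non-integer indices. So we may delete all generators and relations with
non-integer indices. What remains presents the union of the chain
(\ref{e:Tower}).

This union is non-trivial, and $G$ embeds into it effectively by attaching the
index $0$. A non-trivial element lies in $H_n$ for all large $n$. By
Lemma~\ref{l:Plus}b), its normal closure contains all these $H_n$. Hence $\Sigma$
is simple.\qed
\end{proof}

\begin{corollary}
There is one semi-algebraically presented simple group which contains every
countable group and all Cremona groups $\operatorname{Bir}(\mathbb P^n_\IC)$, and
hence all $\operatorname{GL}_n(\IC)$.
\end{corollary}
\begin{proof}
A free product of groups whose generators and word problems are uniformly
decidable has decidable word problem. By Theorem~\ref{t:Simple} it suffices to
exhibit such a family.

For $\operatorname{Bir}(\mathbb P^n_\IC)$, take as generators all pairs of mutually
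inverse tuples of rational functions, given by their coefficients in $\IC=\IR^2$.
Recognizing such pairs, composing, and testing equality are all done by
comparing coefficients of polynomials.

Every countable group embeds into a group on two generators \cite{HNN}. Enumerate
the words on two generators. Call a finite bit string \emph{consistent} if it
begins the characteristic sequence of the word problem of some such group. Store
the set of consistent strings in the digits of one real constant. Given $r\in\IR$,
define a bit sequence step by step. The $n$-th bit is $0$ or $1$ according as the
$n$-th ternary digit of $r$ is zero or not, unless this choice is inconsistent, in
which case we take the other bit.

Each closure condition on a normal subgroup involves only finitely many words.
So the sequence is the word problem of a group, and it is computable from $r$.
Every group on two generators occurs, for an $r$ with digits $0$ and $1$.\qed
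\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Perspectives}\label{s:Conclusion}
For word problems over the reals, semi-decidability, membership in $\NP_\IR$, and
decidability can each be expressed by an embedding into a group given by finitely
many semi-algebraic conditions. By Corollary~\ref{c:Complete}, such groups realize
every semi-decidable degree and contain complete problems for $\NP_\IR$.

We have proved Theorem~\ref{t:Simple} only over $\IR$. The proof uses the order on
the stages and the decidability of $\IN$, and neither is available over $\IC$.
\begin{myquestion}
Does every group over $\IC$ with decidable word problem embed effectively into a
simple group with a constructible presentation?
\end{myquestion}
Our presentation of $\Sigma$ comes with no bound on the areas of words of a given
length, since the stages are unbounded.
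\begin{myquestion}
Which groups over $\IR$ embed into semi-algebraically presented simple groups with
finite, or even polynomial, Dehn function?
\end{myquestion}
Finally, the generating sets constructed here are unbounded, and we have ignored
their topology.
\begin{myquestion}
Which groups admit embeddings, continuous on the generators, into groups whose
generators and relators form compact semi-algebraic sets?
\end{myquestion}

\end{document}
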